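\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Optimal strong approximations for infinite-server\\ systems in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
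\maketitle

\begin{abstract}\noindent
We consider $d$ parallel infinite-server queues fed by one mixed Poisson stream, whose rate $N\Lambda$ is redrawn every $\Delta N^{-\alpha}$ time units. For exponential service times, Heemskerk, van Leeuwaarden and Mandjes proved a functional central limit theorem for this system. We allow arbitrary service-time distributions and replace weak convergence by a pathwise approximation of optimal accuracy. If $\Lambda$ has an exponential moment, the queue lengths can be coupled with an explicit Gaussian process so that the uniform error on a bounded time interval is of order $(1+N^{1-\alpha})\log N$, and no coupling does better. If $\Lambda$ has $p\ge2$ moments, the error is $O(\log N)+o(N^{1-\alpha+\alpha/p})$, and the exponent is sharp. In particular, the M/G/$\infty$ queue admits a Gaussian approximation with the logarithmic error of Koml\'os, Major and Tusn\'ady, for every service-time distribution.
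\end{abstract}

\section{Introduction}

Arrival counts in call centers and hospitals often have a variance well above their mean \cite{KW}. Capacity decisions for such systems are commonly based on an infinite-server model, whose queue length is then replaced by a Gaussian process. This raises the question of how accurate the replacement is along a whole sample path.

A simple model for overdispersed input was proposed by Heemskerk, van Leeuwaarden and Mandjes \cite{HLM}. Time is cut into slots of length $\Delta N^{-\alpha}$. In slot $j$ jobs arrive at Poisson rate $N\Lambda_j$, where the $\Lambda_j$ are independent copies of a random variable $\Lambda$ with finite variance, and each arrival enters all of $d$ infinite-server queues. For independent exponential service times, \cite[Thm.~3.2]{HLM} is a functional central limit theorem ({\sc fclt}) as $N\to\infty$. Its limit is driven by the Poisson noise if $\alpha>1$, by the environment if $\alpha<1$, and by both if $\alpha=1$. Exact tail asymptotics were later found in \cite{HM}. Weak limits with general service times are available for broad classes of arrival processes, see \cite{Bor,PW} and, for Cox input, \cite{LHTY}.

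Less is known about the size of the error. The benchmark is the theorem of Koml\'os, Major and Tusn\'ady ({\sc kmt}) \cite{KMT}, by which a Poisson process of rate $N$ stays within $O(\log N)$ of a Brownian motion with drift. It gives strong approximations for Markovian systems \cite{Kurtz,MMR}, and service times with finitely many values can be reduced to counting processes as well \cite{GW}. With general service times the jobs present at time $t$ are the points of a planar Poisson process in a moving region, and the standard Hungarian constructions for planar sets \cite{Mas} leave an error of order $N^{1/4}$, up to logarithms. Stein's method gives the Wasserstein rate $N^{-1/6}\log N$ for the normalized M/M/$\infty$ queue \cite{BCDM}. For the M/G/$\infty$ queue the closest result is due to Barbour, Ross and Zheng \cite{BRZ}, who obtain the L\'evy--Prokhorov rate $N^{-1/20+\chi}$ for each $\chi>0$; they also allow time-varying rates and growing horizons.

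\medskip
\noindent\textbf{Contributions.} We determine the optimal order of the error in the model of \cite{HLM}, for all $\alpha>0$ and with no condition on the service-time distributions of the individual queues. Let $\err$ be the largest distance, on a fixed time interval, between the unnormalized queue lengths and the Gaussian process (\ref{Gamma}) below. If $\Lambda$ has an exponential moment, we construct a coupling with
\[
\PR\big(\err>C(1+N^{1-\alpha})(\log N+x)\big)\le \e^{-x},\qquad x\ge0 .
\]
If $\E\Lambda^p<\infty$ for some $p\ge2$, we obtain $\err=O(\log N)+o(N^{1-\alpha+\alpha/p})$ in probability. The case $p=2$ contains the {\sc fclt} of \cite{HLM}. These results are Thm.~\ref{main}, and Thm.~\ref{lower} gives matching lower bounds. Taking $\Lambda$ deterministic yields the L\'evy--Prokhorov rate $N^{-1/2}\log N$ for the M/G/$\infty$ queue on a fixed interval.

Given the environment, the arrivals form a Poisson process, and so do the departures from each queue. The difficulty is that these dependent processes have to be approximated \emph{jointly}. Section~\ref{sec:model} introduces suitable coordinates. In Section~\ref{sec:poisson} we prove a joint {\sc kmt} theorem for several one-dimensional images of a Poisson process. Section~\ref{sec:strong} adds the environment, and Section~\ref{sec:lower} contains the lower bound.

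Several ideas are borrowed. The dyadic decomposition is that of \cite{KMT}. Using Gaussian mass that has already been created to smooth the next replacement follows Zhai \cite{Zhai}. Bounding a transport cost by the velocity of a smoothed interpolation goes back to Otto and Villani \cite{OV}, and was used for normal approximation by Bonis \cite{Bonis} and recently by Su and Sun \cite{SS}. To reach a single logarithm we add three devices: jumps are built up from coarse to fine scales, the third cumulant is stored in jumps of double size until the last step, and successive errors are decoupled by hypercontractivity.

\section{The system and its Gaussian counterpart}\label{sec:model}

We first describe the processes to be compared. We then show that the arrival and departure streams cannot nearly cancel each other, which is the property our coupling needs.

\subsection{Pre-limit description}

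\noindent\textbf{The queues.} Fix $T,\Delta,\alpha>0$, and let $N\ge2$. Let $\Lambda\ge0$ have mean $\lambda>0$ and variance $\sigma^2<\infty$. If $\sigma=0$ the slots play no role, and we take $\alpha=1$. Put
\[
\delta:=\Delta N^{-\alpha},\qquad b:=N\delta=\Delta N^{1-\alpha},\qquad
\Lambda^{(N)}(a):=\Lambda_j\ \text{ for } a\in[j\delta,(j+1)\delta).
\]
Each job carries service times $(S_1,\dots,S_d)$ with law $F$ on $(0,\infty)^d$. The marginals $F_1,\dots,F_d$ are arbitrary. In \cite{HLM} the components are independent; we only require that
\begin{equation}\label{dom}
F\ge\varepsilon_0\,F_1\otimes\dots\otimes F_d\quad\text{for some }\varepsilon_0>0 .
\end{equation}
This holds for independent components, and is no restriction if $d=1$. Constants $c,C>0$ may change from line to line, and depend only on $T,\Delta,\alpha,F$ and the law of $\Lambda$.

A job is a point $x=(a,s)\in[0,T)\times(0,\infty)^d$. It arrives at $x_0:=a$ and leaves queue $i$ at $x_i:=a+s_i$. Define
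\[
\pi(\dd x):=\dd a\,F(\dd s),\qquad \nu_\Lambda(\dd x):=\Lambda^{(N)}(a)\,\pi(\dd x).
\]
Given the environment, the jobs form a Poisson process $\Pi$ with intensity $N\nu_\Lambda$. The system starts empty (initial jobs are added in Section~\ref{ss:main}), so that the queue lengths are
\[
M_i^{(N)}(t):=\Pi(x_0\le t<x_i).
\]

\noindent\textbf{The Gaussian process.} Let $W$ be Gaussian white noise with intensity $\lambda\pi$, and $B$ an independent standard Brownian motion. With $\varrho_i(t):=\lambda\int_0^t(1-F_i(v))\,\dd v$, define
\[
G_i(t):=W(x_0\le t<x_i),\qquad H_i(t):=\sigma\int\big(B(t)-B((t-s)^+)\big)F_i(\dd s).
\]
Each $t\mapsto W(x_i\le t)$ is a continuously time-changed Brownian motion, and we take continuous versions. The approximating process and the error are
\begin{equation}\label{Gamma}
\Gamma_i^{(N)}(t):=N\varrho_i(t)+\sqrt N\,G_i(t)+\sqrt{Nb}\,H_i(t),\qquad
\err:=\max_{i}\sup_{t\le T}\big|M_i^{(N)}(t)-\Gamma_i^{(N)}(t)\big|.
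\end{equation}
When all objects live on one probability space, define $\Phi$, $R$ and $R^*$ by
\begin{equation}\label{Phi}
\Phi(t):=N\int_0^t(\Lambda^{(N)}(a)-\lambda)\,\dd a=\sigma\sqrt{Nb}\,B(t)+R(t),\qquad R^*:=\sup_{t\le T}|R(t)|.
\end{equation}
With $\cD:=\Pi-N\nu_\Lambda-\sqrt N\,W$, we then have
\begin{equation}\label{decomp}
M_i^{(N)}(t)-\Gamma_i^{(N)}(t)=\cD(x_0\le t)-\cD(x_i\le t)+\int\big(R(t)-R((t-s)^+)\big)F_i(\dd s).
\end{equation}

\subsection{Dyadic coordinates and nondegeneracy}

\noindent\textbf{Streams.} Put $F_0\equiv1$ and $\omega_i(t):=\pi(x_i\le t)=\int_0^tF_i(v)\,\dd v$ for $t\le T$. If $S_i$ is deterministic, then $\cD(x_i\le t)=\cD(x_0\le t-S_i)$. If $\omega_i(T)=0$, then $\cD(x_i\le t)=0$. Let $\cI\subset\{0,\dots,d\}$ consist of $0$ and the indices of neither kind, and put $D:=|\cI|$. For $i\in\cI$ define
\[
U_i(x):=\omega_i(x_i)/\omega_i(T)\ \text{ if } x_i<T,\qquad U_i(x):=\dagger\ \text{ otherwise},
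\]
where $\dagger$ is a cemetery point that lies in no interval. The function $\omega_i$ is continuous, and strictly increasing where it is positive. Hence $\pi(U_i\in I)=\omega_i(T)|I|$ for intervals $I\subset[0,1)$, and (\ref{decomp}) gives, almost surely,
\begin{equation}\label{reduce}
\err\le 2R^*+2\max_{i\in\cI}\sup_{0\le y\le1}|\cD(U_i\in[0,y))| .
\end{equation}

\noindent\textbf{Dyadic coordinates.} A \emph{level-$k$ interval} is a dyadic subinterval of $[0,1)$ of length $2^{-k}$. For $J\ge0$, let $\cH=\cH_J$ be the Euclidean space of tuples $f=(f_i)_{i\in\cI}$ of functions on $[0,1)$ that are constant on level-$J$ intervals, with $|f|^2:=\sum_i\int_0^1f_i^2$. Define $f[x]$ and $\varphi(x)\in\cH$ by
\[
f[x]:=\sum_{i\in\cI}f_i(U_i(x))=\ip{f}{\varphi(x)},\qquad f_i(\dagger):=0 .
\]
Let $P_k$ be the orthogonal projection that averages over level-$k$ intervals. Put $P_{-1}:=0$ and $Q_k:=P_k-P_{k-1}$. Then $P_J$ is the identity, and
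\begin{equation}\label{lev}
|Q_k\varphi(x)|^2\le|P_k\varphi(x)|^2\le D2^k .
\end{equation}

A \emph{test} is a vector $u\in\cH$ with one component $u_i=1_{[0,y)}$, $y\in\{1,\dots,2^J\}2^{-J}$, and all other components zero. There are $D2^J$ tests, and we write $\|\xi\|_*:=\max_u|\ip u\xi|$. Given a test, let $I_k$ be the level-$k$ interval containing $y$ (the last one if $y=1$), and $I_{-1}:=[0,1)$. Then
\begin{equation}\label{local}
|(u-P_ku)[x]|\le1_{\{U_i(x)\in I_k\}},\qquad |(Q_ku)[x]|\le1_{\{U_i(x)\in I_{k-1}\}},\qquad |I_{k-1}|\le2^{1-k}.
\end{equation}

\begin{lemma}\label{nondeg}
For all $J$ and $f\in\cH_J$ we have $c|f|^2\le\int f[x]^2\,\pi(\dd x)\le C|f|^2$.
\end{lemma}
\begin{proof}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound we may, by (\ref{dom}), take the $S_i$ independent. Let $g_i(t):=f_i(\omega_i(t)/\omega_i(T))$ for $t<T$, and $g_i:=0$ on $[T,\infty)$. Then $\int_0^T g_i^2F_i\,\dd t=\omega_i(T)\int_0^1f_i^2$, and
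\begin{equation}\label{anova}
\int f[x]^2\,\dd\pi=\int_0^T\Big(g_0(a)+\sum_{i\ne0}\E g_i(a+S_i)\Big)^2\dd a+\sum_{i\ne0}v_i,\qquad v_i:=\int_0^T\Var\, g_i(a+S_i)\,\dd a .
\end{equation}
Fix $i\in\cI\setminus\{0\}$. Since $S_i$ is not deterministic, there are $s_*$ and $\eta>0$ with $F_i(s_*)>0$ and $p_*:=\PR(S_i\ge s_*+\eta)>0$. Let $S_i'$ be an independent copy of $S_i$, and $K(y):=\int_y^\infty g_i^2F_i\,\dd t$. Integrate the inequality
\[
g_i(a+S_i)^2\le2\big(g_i(a+S_i)-g_i(a+S_i')\big)^2+2g_i(a+S_i')^2
\]
with respect to $\dd a\,\dd\PR$ over the set $\{a\ge0,\ S_i\le s_*,\ S_i'\ge s_*+\eta,\ a+S_i\ge y\}$. On this set $a+S_i'\ge y+\eta$. Using $F_i(t\wedge s_*)\ge F_i(s_*)F_i(t)$, we find
\[
p_*F_i(s_*)K(y)\le p_*\int_y^\infty g_i(t)^2F_i(t\wedge s_*)\,\dd t\le4v_i+2K(y+\eta).
\]
As $K$ vanishes on $[T,\infty)$, $\lceil T/\eta\rceil$ iterations give $K(0)\le Cv_i$. Thus (\ref{anova}) controls $\int f_i^2$ for $i\neq0$. Since $\int_0^T(\E g_i(a+S_i))^2\dd a\le K(0)$, its first term then controls $\int f_0^2$ as well.
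\end{proof}

\section{Joint approximation of Poisson streams}\label{sec:poisson}

In this section the $U_i$ may be any $D$ measurable maps into $[0,1)\cup\{\dagger\}$. We consider a deterministic finite measure $\nu$ such that, for some $L\ge1$,
\begin{equation}\label{L}
L^{-1}|f|^2\le\int f[x]^2\,\nu(\dd x)=\ip f{\Sigma f}\le L|f|^2\quad(f\in\cH),\qquad\text{where }\Sigma:=\int\varphi\varphi^{\rm T}\dd\nu .
\end{equation}
In particular $\nu(U_i\in I)\le L|I|$ for dyadic $I$ of level at most $J$. Throughout this section constants depend only on $D$ and $L$.

Let $\mathcal L(g,m_1,m_2)$ be the law of $Y+X_1+2X_2$, where the three terms are independent, $Y\sim\cN(0,g\Sigma)$, and $X_\theta=\int\varphi\,\dd(\Pi_\theta-m_\theta\nu)$ for a Poisson process $\Pi_\theta$ with intensity $m_\theta\nu$. Its second and third cumulants are proportional to $g+m_1+4m_2$ and $m_1+8m_2$, respectively. Our goal is to couple $\mathcal L(0,n,0)$ with $\mathcal L(n,0,0)$.

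\subsection{A single replacement step}

All couplings come from the following consequence of the superposition principle.

\begin{lemma}\label{flow}
Let $\xi_t=Z+\zeta_t$, $t\in[0,1]$, where $Z\sim\cN(0,\tau{\rm Id})$ with $\tau>0$ is independent of $\zeta_t$, and the law of $\zeta_t$ is weakly continuous in $t$. Let $V$ be an $\cH$-valued function of $Z$ with $\E|V|^2<\infty$ and
\[
\frac{\dd}{\dd t}\E f(\xi_t)=\E\ip{\nabla f(\xi_t)}V\qquad\text{for all }f\in C_c^\infty(\cH).
\]
Then $\xi_0$ and $\xi_1$ can be coupled so that $\E\psi(\xi_1-\xi_0)\le\E\psi(V)$ for all convex $\psi\ge0$.
\end{lemma}
\begin{proof}
The field $\bar v_t(\xi):=\E[V\,|\,\xi_t=\xi]$ is a ratio of two explicit Gaussian integrals, and is thus Borel in $(t,\xi)$. The laws of the $\xi_t$ solve the continuity equation with this field, and $\int_0^1\E|\bar v_t(\xi_t)|^2\dd t<\infty$. Under these conditions \cite[Thm.~8.2.1]{AGS} provides a random absolutely continuous curve $(\hat\xi_t)$ with $\hat\xi_t$ distributed as $\xi_t$ for every $t$, and $\hat\xi_1-\hat\xi_0=\int_0^1\bar v_t(\hat\xi_t)\,\dd t$. Now apply Jensen's inequality to the time integral and to the conditional expectation.
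\end{proof}

Below, $\|\cdot\|_p$ denotes the $L^p(\PR)$ norm.

\begin{lemma}\label{step}
Let $m>0$, and take two triples $(g,m_1,m_2)$ in $[m,20m]\times[0,20m]^2$ with the same value of $g+m_1+4m_2$. The corresponding laws have a coupling $(\xi_0,\xi_1)$ such that, for all tests $u$ and all $p\ge1$,
\[
\|\ip u{\xi_1-\xi_0}\|_p\le C(p+J).
\]
If the triples also have the same value of $m_1+8m_2$, the bound can be improved to $Cp$.
\end{lemma}
\begin{proof}
Put $q=3$ if the values of $m_1+8m_2$ agree, and $q=2$ otherwise.

\smallskip\noindent{\it 1.~The velocity.} Interpolate linearly between the triples, with derivatives $\dot g,\dot m_1,\dot m_2$, and let $\xi_t$ have the corresponding law. By (\ref{L}) we can write $\xi_t=Z+\zeta_t$ as in Lemma~\ref{flow}, with $\tau:=m/L$. Denote Taylor remainders by
\[
\cT_qf(\xi;v):=f(\xi+v)-\sum_{j=0}^q\frac1{j!}\partial_v^jf(\xi).
\]
The characteristic exponent of $\xi_t$ is affine in $t$, so Fourier inversion gives
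\[
\frac{\dd}{\dd t}\E f(\xi_t)=\frac{\dot g}2\int\E\,\partial^2_{\varphi}f(\xi_t)\,\dd\nu+\sum_{\theta=1,2}\dot m_\theta\int\E\,\cT_1f(\xi_t;\theta\varphi)\,\dd\nu
=\sum_{\theta=1,2}\dot m_\theta\int\E\,\cT_qf(\xi_t;\theta\varphi)\,\dd\nu .
\]
The second equality uses $\dot g+\sum_\theta\theta^2\dot m_\theta=0$ and, if $q=3$, also $\sum_\theta\theta^3\dot m_\theta=0$.

We build up the jump $\theta\varphi$ level by level, along the segments
\[
v=v(\theta,k,w,x):=\theta\big(P_{k-1}\varphi(x)+wQ_k\varphi(x)\big),\qquad 0\le k\le J,\quad 0\le w\le1 .
\]
Differentiating in $w$ shows that
\[
\cT_qf(\xi;\theta\varphi)=\sum_{k=0}^J\int_0^1\cT_{q-1}\big(\partial_{\theta Q_k\varphi}f\big)(\xi;v)\,\dd w .
\]
Put $\beta:=\ip vZ/\tau$ and $\ell:=|v|^2/\tau$, so that $\beta\sim\cN(0,\ell)$. For $h\in C_c^\infty(\cH)$ and real $z$, shifting $Z$ gives $\E h(\xi_t+zv)=\E[h(\xi_t)\,\e^{z\beta-z^2\ell/2}]$. Expanding in $z$, we obtain $\E\,\cT_{q-1}h(\xi_t;v)=\E[h(\xi_t)\Psi_q]$, where
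\[
\Psi_2:=\e^{\beta-\ell/2}-1-\beta,\qquad\Psi_3:=\Psi_2-\tfrac12(\beta^2-\ell).
\]
Therefore Lemma~\ref{flow} applies with
\begin{equation}\label{V}
V:=\sum_{\theta=1,2}\theta\dot m_\theta\sum_{k=0}^J\int_0^1\!\!\int Q_k\varphi(x)\,\Psi_q\;\nu(\dd x)\,\dd w ,
\end{equation}
which has finite moments of all orders. The resulting coupling does not depend on $u$ or $p$.

Now fix $u$ and $p$. Let $k^*$ be the largest $k\in\{0,\dots,J\}$ with $2^kp\le m$, and $k^*:=-1$ if there is none. We treat $u-P_{k^*}u$ and $P_{k^*}u$ separately.

\smallskip\noindent{\it 2.~Fine levels.} Here we use only the marginal laws. If $k^*=J$, then $u-P_{k^*}u=0$. Otherwise $2^{k^*+1}p>m$, and by (\ref{local}) the function $(u-P_{k^*}u)[x]$ is bounded by $1$ and supported on a set of $\nu$-measure at most $2Lp/m$. The formula for the Laplace transform of $\mathcal L(g,m_1,m_2)$ then gives $\E\exp(\pm\ip{u-P_{k^*}u}{\xi_t})\le\e^{Cp}$. Since $|z|^p\le p^p\e^{|z|}$, it follows that $\|\ip{u-P_{k^*}u}{\xi_t}\|_p\le Cp$ for $t=0,1$.

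\smallskip\noindent{\it 3.~Coarse levels.} It remains to bound $\|\ip{P_{k^*}u}V\|_p$. Only the terms $k\le k^*$ of (\ref{V}) contribute, and by (\ref{local})
\begin{equation}\label{coarse}
|\ip{P_{k^*}u}V|\le Cm\sum_{\theta}\sum_{k\le k^*}\int_0^1\!\!\int_{\{U_i\in I_{k-1}\}}|\Psi_q|\,\dd\nu\,\dd w,\qquad\nu(U_i\in I_{k-1})\le C2^{-k}.
\end{equation}
By (\ref{lev}) we have $\ell\le C2^k/m$, so that $p\ell\le C$ in these terms. Taylor's theorem for $z\mapsto\e^{z\beta-z^2\ell/2}$ gives $|\Psi_3|\le C(|\beta|+\sqrt\ell)^3\e^{|\beta|}$, and hence $\|\Psi_3\|_p\le C(p\ell)^{3/2}$ by the Cauchy--Schwarz inequality. For $q=3$ the $L^p$ norm of (\ref{coarse}) is thus at most
\[
C\sum_{k\le k^*}m2^{-k}\Big(\frac{p2^k}m\Big)^{3/2}=Cp\sum_{k\le k^*}\Big(\frac{p2^k}m\Big)^{1/2}\le Cp .
\]

For $q=2$ we use $|\Psi_2|\le|\Psi_3|+\beta^2+\ell$. The term $\ell$ contributes at most $C(J+1)$ to (\ref{coarse}). The term $\beta^2$ contributes a non-negative quadratic form $\mathcal Q(\bar Z)$ in the standard Gaussian vector $\bar Z:=Z/\sqrt\tau$, with $\E\mathcal Q(\bar Z)\le C(J+1)$. By (\ref{lev}) we have $|\ip vz|\le C\sum_{l\le k}2^{l/2}|Q_lz|$ for $z\in\cH$. Young's convolution inequality therefore gives
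\[
\mathcal Q(z)\le C\sum_{k}\Big(\sum_{l\le k}2^{-(k-l)/2}|Q_lz|\Big)^2\le C|z|^2 .
\]
So $\sqrt{\mathcal Q}$ is a $C$-Lipschitz seminorm, and Gaussian concentration yields $\|\mathcal Q(\bar Z)\|_p\le C(p+J)$.
\end{proof}

\subsection{Iterating the replacement}

We apply Lemma~\ref{step} about $\log n$ times. To keep the total error at order $\log n$ uniformly over all tests, the individual errors must behave as if they were independent. We achieve this by passing on only a third of the Gaussian mass from each step to the next. We use Nelson's hypercontractive inequality \cite{Nel} in the following form: if $Z,Z'$ are jointly Gaussian standard vectors with $\E Z'Z^{\rm T}={\rm Id}/\sqrt3$, then $\|\E[h(Z')\,|\,Z]\|_4\le\|h(Z')\|_2$.

\begin{thm}[Joint {\sc kmt} coupling]\label{poisson}
Assume (\ref{L}), and let $n\ge\max\{2,2^J\}$. Then $X\sim\mathcal L(0,n,0)$ and $Y\sim\cN(0,n\Sigma)$ can be coupled so that $\E\exp(c\|X-Y\|_*)\le n^C$.
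\end{thm}
\begin{proof}
As there are at most $Dn$ tests, it suffices to bound $\E\exp(c|\ip u{X-Y}|)$ by $n^C$ for each test $u$, under one coupling. For $n<16$ the independent coupling works. Otherwise choose an integer $j^*\ge1$ and $n_0\in[1,4)$ with $n=8n_0(3^{j^*}-1)$, and put $n_j:=3^jn_0$. Then $n=16\sum_{j<j^*}n_j$.

Start with $A_0\sim\cN(0,n_0\Sigma)$. Given $A_j\sim\cN(0,n_j\Sigma)$, for $j<j^*$, perform the following operations with fresh randomness.
\begin{enumerate}
\item[(i)] Draw $X_j\sim\mathcal L(0,16n_j,0)$ independently of the past.
\item[(ii)] The triples $(n_j,16n_j,0)$ and $(9n_j,0,2n_j)$ have the same second and third cumulants. Using the conditional laws of the coupling in Lemma~\ref{step}, write
\[
A_j+X_j=O_j+X_j'+e_j,
\]
where $O_j\sim\cN(0,9n_j\Sigma)$ and $X_j'\sim\mathcal L(0,0,2n_j)$ are independent. The bound $\|\ip u{e_j}\|_p\le Cp$ implies that $\chi_j:=\exp(c|\ip u{e_j}|)$ satisfies $\|\chi_j\|_4\le2$ for small $c$.
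\item[(iii)] Let $A_{j+1}$ be $O_j/3$ plus an independent $\cN(0,2n_j\Sigma)$ vector. Then $A_{j+1}\sim\cN(0,n_{j+1}\Sigma)$ and $O_j-A_{j+1}\sim\cN(0,6n_j\Sigma)$ are independent.
\end{enumerate}
Step $j$ uses the past only through $A_j$. By induction, the vectors $O_j-A_{j+1}$ and $X_j'$ for $j<j^*$, together with $A_{j^*}$, are therefore mutually independent. Their sum $\xi$ has law $\mathcal L(n_0+n/2,0,n/8)$. With $X:=\sum_jX_j\sim\mathcal L(0,n,0)$ we have
\[
A_0+X=\xi+\sum_{j<j^*}e_j .
\]

Let $h_j(A_j):=\E[\chi_j\cdots\chi_{j^*-1}\,|\,A_j]$ and $h_{j^*}:=1$. By construction,
\[
h_j(A_j)=\E\Big[\chi_j\,\E\big[h_{j+1}(A_{j+1})\,\big|\,O_j\big]\,\Big|\,A_j\Big].
\]
After standardization, $A_{j+1}$ and $O_j$ have correlation $1/\sqrt3$. The inequalities of H\"older and Nelson give $\|h_j(A_j)\|_2\le\|\chi_j\|_4\,\|h_{j+1}(A_{j+1})\|_2$. Hence
\[
\E\exp\Big(c\sum_{j<j^*}|\ip u{e_j}|\Big)\le2^{j^*}\le n .
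\]

Finally, apply Lemma~\ref{step} with $m=n/2$ to the triples $(n_0+n/2,0,n/8)$ and $(n_0+n,0,0)$. This gives $\xi=Y+A'+e_*$, with independent $Y\sim\cN(0,n\Sigma)$ and $A'\sim\cN(0,n_0\Sigma)$, and with $\|\ip u{e_*}\|_p\le C(p+J)$. Summing the exponential series, $\E\exp(c|\ip u{e_*}|)\le C\e^J\le n^C$. Now
\[
X-Y=\sum_{j<j^*}e_j+e_*+A'-A_0,
\]
and $\ip u{A'}$, $\ip u{A_0}$ are centered Gaussians with variance at most $4L$. H\"older's inequality completes the proof.
\end{proof}

\section{Strong approximation}\label{sec:strong}

We return to the queueing system. Thm.~\ref{poisson} will be applied given the environment, and it produces a Gaussian vector whose covariance is random. We first show how to remove this randomness, and then prove the main theorem.

\subsection{The effect of the environment}

Let the $\Lambda_j$ and $B$ be defined on a common space in any way, and let $\cF$ be the $\sigma$-algebra they generate. On $\cH_J$ put $\Sigma:=\lambda\int\varphi\varphi^{\rm T}\dd\pi$ and $\Sigma_\Lambda:=\int\varphi\varphi^{\rm T}\dd\nu_\Lambda$. By (\ref{Phi}),
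\begin{equation}\label{Xi}
\Xi:=N(\Sigma_\Lambda-\Sigma)=\int\!\!\int_0^T\varphi(a,s)\varphi(a,s)^{\rm T}\,\dd\Phi(a)\,F(\dd s).
\end{equation}
For fixed $s$ the integrand is a step function of $a$, so such integrals also make sense with $B$ or $R$ in place of $\Phi$. For a test $u\in\cH_J$ and $0\le l\le J$, define
\[
u^l:=u-\tfrac12(P_lu+P_{l-1}u),\qquad\gamma_u(a):=\sum_{l=0}^J\int u^l[x]\,Q_l\varphi(x)\,F(\dd s)\in\cH_J,\quad x=(a,s).
\]
By (\ref{local}), $|u^l[x]|\le1_{\{U_i(x)\in I_{l-1}\}}$. We measure the irregularity of the environment by
\begin{gather*}
r:=\log N+R^*+b(B_1+B_2),\\
B_1:=\sup_{t,t'\le T}\frac{|B(t)-B(t')|^2}{|t-t'|+1/N},\qquad B_2:=\max_{J:\,2^J\le N}\ \max_{\text{tests }u\in\cH_J}\Big|\int_0^T\gamma_u\,\dd B\Big|^2 .
\end{gather*}

\begin{lemma}\label{brown}
For $x\ge0$ we have $\PR\big(B_1+B_2>C(\log N+x)\big)\le\e^{-x}$.
\end{lemma}
\begin{proof}
For $B_1$, take a union bound over the increments of $B$ between points of a grid of mesh $1/N$, and over its oscillations within the grid cells. For $B_2$, fix $J$ and $u$. By orthogonality of the $Q_l$, Jensen's inequality and (\ref{lev}),
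\[
\E\Big|\int_0^T\gamma_u\,\dd B\Big|^2=\int_0^T|\gamma_u|^2\,\dd a\le\sum_{l=0}^JD2^l\,\pi(U_i\in I_{l-1})\le C(J+1).
\]
For a unit vector $z\in\cH_J$, the variance of $\ip z{\int\gamma_u\,\dd B}$ is at most
\[
D\int\Big(\sum_l2^{l/2}|Q_lz|\,1_{\{U_i\in I_{l-1}\}}\Big)^2\dd\pi\le C\sum_{l,l'}2^{-|l-l'|/2}|Q_lz|\,|Q_{l'}z|\le C .
\]
Gaussian concentration and a union bound over the at most $2DN$ pairs $(J,u)$ give the claim.
\end{proof}

\begin{lemma}\label{env}
There is a constant $C_1\ge2$ with the following property. Fix a realization of $\cF$ and $J\ge0$ with $C_1r2^J\le N$. Then $\frac12\Sigma\preceq\Sigma_\Lambda\preceq\frac32\Sigma$ as quadratic forms on $\cH_J$. Moreover, $Y_\Lambda\sim\cN(0,N\Sigma_\Lambda)$ and $Y\sim\cN(0,N\Sigma)$ can be coupled so that $\E\exp\|Y_\Lambda-Y\|_*\le\e^{Cr}$.
\end{lemma}
\begin{proof}
{\it 1.~Counting pieces.} Fix $s$ and a level $k$. Cut $[0,T)$ at each $a$ where some $U_j(a,s)$ enters a new level-$k$ interval or becomes $\dagger$, and call the resulting intervals \emph{$k$-pieces}. Each $a\mapsto U_j(a,s)$ is non-decreasing and $C$-Lipschitz until it becomes $\dagger$. Let $I$ be dyadic with $|I|\le2^{1-k}$. The set $\{a:U_i(a,s)\in I\}$ is an interval, of length $\ell_s$ say, and it meets at most $C(1+2^k\ell_s)$ pieces. Since $\int\ell_s\,F(\dd s)=\pi(U_i\in I)\le T|I|$,
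\begin{equation}\label{pieces}
\int\#\big\{k\text{-pieces that meet }\{a:U_i(a,s)\in I\}\big\}\,F(\dd s)\le C .
\end{equation}

\noindent{\it 2.~Comparing the covariances.} By (\ref{Phi}) and the definition of $r$,
\begin{equation}\label{incr}
|\Phi(t)-\Phi(t')|\le2R^*+\sigma\sqrt{bB_1(N|t-t'|+1)}\le\tfrac14\lambda N|t-t'|+Cr .
\end{equation}
For $f\in\cH_J$, the function $f[x]^2$ is constant on $J$-pieces and at most $D\sum_if_i(U_i(x))^2$. Apply (\ref{incr}) on each piece in (\ref{Xi}), and then (\ref{pieces}) to each level-$J$ interval. This gives
\[
|\ip f{\Xi f}|\le\tfrac14N\ip f{\Sigma f}+Cr2^J|f|^2 .
\]
By Lemma~\ref{nondeg} the right-hand side is at most $\frac12N\ip f{\Sigma f}$ if $C_1$ is large. This is the first claim.

\smallskip\noindent{\it 3.~The coupling.} Let $\xi_t\sim\cN(0,N\Sigma+t\Xi)$. By the first claim and Lemma~\ref{nondeg}, we can write $\xi_t=Z+\zeta_t$ as in Lemma~\ref{flow}, with $\tau=cN$. Define
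\[
\Theta:=\sum_{k=0}^JQ_k\,\Xi\,\big(P_{k-1}+\tfrac12Q_k\big),\qquad\text{so that }\ \Theta+\Theta^{\rm T}=\Xi .
\]
Gaussian integration by parts gives
\[
\frac{\dd}{\dd t}\E f(\xi_t)=\tfrac12\E\,{\rm tr}\big(\Xi\nabla^2f(\xi_t)\big)=\E\ip{\nabla f(\xi_t)}{\Theta Z/\tau}.
\]
Under the coupling of Lemma~\ref{flow} we thus have $\E\exp|\ip u{Y_\Lambda-Y}|\le2\exp(|\Theta^{\rm T}u|^2/(2\tau))$ for each test $u$. There are at most $DN\le\e^{Cr}$ tests, so it remains to prove that $|\Theta^{\rm T}u|^2\le CNr$.

Interchanging sums and using (\ref{Xi}) and (\ref{Phi}),
\[
\Theta^{\rm T}u=\sum_{l=0}^JQ_l\,\Xi\,u^l=\sigma\sqrt{Nb}\int_0^T\gamma_u\,\dd B+\sum_{l=0}^J\int\!\!\int_0^Tu^l[x]\,Q_l\varphi(x)\,\dd R(a)\,F(\dd s).
\]
The first term has squared norm at most $\sigma^2NbB_2\le CNr$. In the second, the $l$-th integrand vanishes unless $U_i\in I_{l-1}$, and it is constant on $l$-pieces after one further cut where $u$ jumps. By (\ref{lev}) and (\ref{pieces}) the $l$-th summand has norm at most $CR^*2^{l/2}$. These summands are orthogonal, so their sum has squared norm at most $Cr^22^J\le CNr$.
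\end{proof}

\subsection{Main result and the three regimes}\label{ss:main}

We need the classical approximation of partial sums \cite{KMT,Major}. For a standard Brownian motion $\tilde B$, let
\[
h_n:=\max_{k\le n}\Big|\sum_{j<k}(\Lambda_j-\lambda)-\sigma\tilde B(k)\Big| .
\]
If $\Lambda$ has an exponential moment, there is a construction with $\PR(h_n>C(\log n+x))\le\e^{-x}$ for $n\ge2$, $x\ge0$. If $\E\Lambda^p<\infty$ with $p>2$, there is one with $h_n=o(n^{1/p})$ almost surely. For $p=2$, Donsker's theorem and Skorokhod's representation give constructions, depending on $n$, with $h_n=o(\sqrt n)$ in probability.

\begin{thm}[Strong approximation]\label{main}
Let $\alpha>0$ and assume (\ref{dom}). Any joint construction of the environment and $B$ can be extended to the jobs and to $W$, with $W$ independent of $\cF$, so that for all $N\ge2$ and $x\ge0$
\begin{equation}\label{transfer}
\PR\Big(\err>C\big(R^*+(1+b)(\log N+x)\big)\Big)\le\e^{-x}.
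\end{equation}
In particular, the following statements hold for suitable couplings.
\begin{enumerate}
\item[\rm(a)] If $\E\e^{\theta\Lambda}<\infty$ for some $\theta>0$, then for all $N\ge2$ and $x\ge0$
\[
\PR\big(\err>C(1+N^{1-\alpha})(\log N+x)\big)\le\e^{-x}.
\]
\item[\rm(b)] If $\E\Lambda^p<\infty$ for some $p\ge2$, then there is a sequence $\varepsilon_N\to0$ with
\[
\PR\big(\err>C\log N+\varepsilon_NN^{1-\alpha+\alpha/p}\big)\to0 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
We work conditionally on $\cF$. Suppose first that $C_1r\le N$, and let $J$ be the largest integer with $C_1r2^J\le N$. By Lemmas~\ref{nondeg} and~\ref{env}, $\nu_\Lambda$ satisfies (\ref{L}) with a deterministic constant $L$. Glue the coupling of Thm.~\ref{poisson}, for $\nu=\nu_\Lambda$ and $n=N$, to that of Lemma~\ref{env}. By the Cauchy--Schwarz inequality, this couples the conditional law of $X:=\int\varphi\,\dd(\Pi-N\nu_\Lambda)$ with $Y\sim\cN(0,N\Sigma)$ so that
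\begin{equation}\label{grid}
\E\big[\exp(c\|X-Y\|_*)\,\big|\,\cF\big]\le\e^{Cr}.
\end{equation}
The coupling can be chosen measurably in the environment. Indeed, $J$ takes finitely many values, and optimal couplings for a continuous non-negative cost admit a measurable selection \cite[Cor.~5.22]{Vil}.

Now sample $\Pi$ from its conditional law given $\cF$ and $X$, and sample $W$ from its conditional law given $\sqrt N\int\varphi\,\dd W=Y$. Given $\cF$, the process $\Pi$ is Poisson with intensity $N\nu_\Lambda$, and $W$ is white noise with intensity $\lambda\pi$. In particular $W$ is independent of $\cF$.

At grid points $y\in2^{-J}\mathbb Z\cap(0,1]$ we have $\cD(U_i\in[0,y))=\ip u{X-Y}$ for a test $u$. Within a level-$J$ interval $I$, the function $y\mapsto\cD(U_i\in[0,y))$ deviates from its value at the left endpoint by at most
\[
\Pi(U_i\in I)+N\nu_\Lambda(U_i\in I)+\sqrt N\sup_{y\in \bar I}|W(U_i\in I\cap[0,y))| .
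\]
By maximality of $J$ we have $N2^{-J}\le2C_1r$. The first term is therefore Poisson with mean at most $Cr$, the second is at most $Cr$, and the third is the maximum modulus of a Brownian motion run for time at most $Cr$. Each has conditional exponential moment at most $\e^{Cr}$, and there are at most $DN\le\e^{Cr}$ pairs $(i,I)$. Together with (\ref{reduce}), (\ref{grid}) and H\"older's inequality, this gives
\begin{equation}\label{cond}
\E\big[\exp(c\,\err)\,\big|\,\cF\big]\le\e^{Cr}.
\end{equation}
If $C_1r>N$, we sample $\Pi$ and $W$ independently and use the same estimate with $I=[0,1)$. The total mass of $N\nu_\Lambda$ is then at most $Cr$ by (\ref{incr}), so (\ref{cond}) holds again. Markov's inequality gives $\PR(\err>C(r+x))\le\e^{-x}$, and Lemma~\ref{brown} turns this into (\ref{transfer}).

For (a) and (b), take $n:=\lceil T/\delta\rceil+1$ and $B(t):=\sqrt\delta\,\tilde B(t/\delta)$. Since $\Phi$ is linear on each slot,
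\[
R^*\le b\Big(h_n+2\sigma\max_{k<n}\sup_{0\le t\le1}|\tilde B(k+t)-\tilde B(k)|\Big).
\]
The maximum exceeds $C\sqrt{\log n+x}$ with probability at most $\e^{-x}$, and $n$ is of order $N^\alpha$. Inserting the bounds on $h_n$ into (\ref{transfer}) proves (a). With $x=\log N$ it proves (b), because $b\log N=o(N^{1-\alpha+\alpha/p})$.
\end{proof}

\begin{corollary}[{\sc fclt}]\label{fclt}
Let $\gamma:=\max\{1,2-\alpha\}$. If $\Lambda$ has finite variance, then $N^{-\gamma/2}(M^{(N)}-N\varrho)$ converges weakly on $[0,T]$ to
\[
1_{\{\alpha\ge1\}}\,G+1_{\{\alpha\le1\}}\sqrt\Delta\,H .
\]
If $\Lambda$ has an exponential moment, its L\'evy--Prokhorov distance (for the Skorokhod metric) to the Gaussian process $N^{-\gamma/2}(\sqrt N\,G+\sqrt{Nb}\,H)$ is $O(N^{-\min\{1,\alpha\}/2}\log N)$.
\end{corollary}
\begin{proof}
Part (b) with $p=2$ shows that $N^{-\gamma/2}\err\to0$ in probability. For the second claim, take $x=\log N$ in part (a).
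\end{proof}

\noindent\textbf{Initial jobs.} Suppose that queue $i$ initially holds $n_i=O(N)$ jobs with i.i.d.\ residual service times of law $F_i^0$, independent of everything else. By the {\sc kmt} theorem for empirical processes \cite{KMT}, the number of them still present at time $t$ can be approximated by $n_i(1-F_i^0(t))+\sqrt{n_i}\,B_i^0(F_i^0(t))$, with $B_i^0$ a Brownian bridge. The uniform error is at most $C(\log N+x)$ with probability at least $1-\e^{-x}$. So Thm.~\ref{main} remains valid once these independent terms are added to $\Gamma_i^{(N)}$. For independent exponential service times with rates $\mu_i$, and $n_i=\lfloor N\varrho_{i,0}\rfloor$, the limit in Corollary~\ref{fclt} then has covariances
\begin{align*}
C_{ii}(t)&=1_{\{\alpha\ge1\}}\Big(\frac\lambda{\mu_i}+\varrho_{i,0}\e^{-\mu_it}\Big)(1-\e^{-\mu_it})+1_{\{\alpha\le1\}}\frac{\Delta\sigma^2}{2\mu_i}(1-\e^{-2\mu_it}),\\
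C_{ik}(t)&=\big(1_{\{\alpha\ge1\}}\lambda+1_{\{\alpha\le1\}}\Delta\sigma^2\big)\frac{1-\e^{-(\mu_i+\mu_k)t}}{\mu_i+\mu_k},\qquad i\ne k .
\end{align*}
This is \cite[Thm.~3.2]{HLM}.

\medskip
The three regimes of \cite{HLM} reappear in the size of the error.

\smallskip\noindent{\it 1.~Fast regime $(\alpha>1)$.} The error is $O(\log N)$ as soon as $\Lambda$ has $\max\{2,\alpha/(\alpha-1)\}$ moments. The term $\sqrt{Nb}\,H$ disappears in the {\sc fclt}, but for $\alpha<2$ and $\sigma>0$ it is much larger than this error.

\smallskip\noindent{\it 2.~Slow regime $(\alpha<1)$.} With an exponential moment the error is $O(N^{1-\alpha}\log N)$, the mean input of about $\log N$ slots. The fluctuations themselves are of order $N^{1-\alpha/2}$.

\smallskip\noindent{\it 3.~Intermediate regime $(\alpha=1)$.} The normalized Gaussian process equals the limit $G+\sqrt\Delta\,H$. With an exponential moment the {\sc fclt} thus holds at rate $N^{-1/2}\log N$. The case $\sigma=0$, $d=1$ is the M/G/$\infty$ queue.

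\section{Lower bound}\label{sec:lower}

We now show that Thm.~\ref{main} is sharp. As in the argument of B\'artfai and Erd\H os--R\'enyi for partial sums \cite{Bar,ER}, we compare extreme increments over short windows. Early on there are few departures, so the queue length cannot fall quickly, whereas the Gaussian process can.

\begin{thm}[Optimality]\label{lower}
There is a constant $c>0$ such that, for every sequence of couplings of the system with $(W,B)$,
\[
\PR\Big(\err\ge c(1+b)\log N+c\,b\max_{j<cN^\alpha}\Lambda_j\Big)\to1\qquad\text{as }N\to\infty .
\]
\end{thm}
\begin{proof}
Put $r_0:=(1+b)\log N$. We shall choose small constants $\theta,\kappa,T_0>0$, in this order. Consider the windows $(kw,(k+1)w]\subset[0,T_0]$ of length $w:=\theta r_0/N$. For large $N$ we have $w\ge\delta$, and the number of windows lies between $N^{\min\{1,\alpha\}/2}$ and $N$. We only use queue~$1$, and put $\eta:=F_1(T_0)$, which tends to $0$ with $T_0$. All statements below hold with probability tending to one, and each depends only on the law of the system or on the law of $(W,B)$.

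\smallskip\noindent{\it 1.~The Gaussian process.} Write $\Gamma_1^{(N)}=\Gamma^+-\Gamma^-$, where
\begin{align*}
\Gamma^+(t)&:=N\lambda t+\sqrt N\,W(x_0\le t)+\sigma\sqrt{Nb}\,B(t),\\
\Gamma^-(t)&:=N\lambda\,\omega_1(t)+\sqrt N\,W(x_1\le t)+\sigma\sqrt{Nb}\int_{(0,t]}B(t-s)\,F_1(\dd s).
\end{align*}
The increments of $\Gamma^+$ over the windows are i.i.d.\ normal, with mean $\lambda\theta r_0$ and variance $(\lambda+\sigma^2b)\theta r_0$. This variance is of exact order $\theta r_0^2/\log N$; recall that $b$ is constant if $\sigma=0$. The smallest increment is thus at most $(\lambda\theta-c\sqrt\theta)r_0$. We fix $\theta$ so that this is at most $-c_2r_0$ for some $c_2>0$. The largest increment is at most $C_2r_0$ for some $C_2$. Neither $c_2$ nor $C_2$ depends on $T_0$.

The increments of $\Gamma^-$ are normal with mean in $[0,C\eta r_0]$ and variance at most $C\eta r_0^2/\log N$. For small $T_0$, a union bound shows that they are all at most $\kappa r_0$ in absolute value.

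\smallskip\noindent{\it 2.~The queue.} Let $\mathcal M$ be the largest value of $N\int\Lambda^{(N)}(a)\,\dd a$ over a window. Given the environment, the number of departures in a window is Poisson with mean at most $2\eta\mathcal M$. Indeed, only service times up to $T_0$ contribute, and a window shifted to the left meets at most two windows. By Chernoff's bound, this number exceeds $\kappa(\mathcal M+r_0)$ with probability at most $(2\e\eta/\kappa)^{\kappa\log N}$, which is below $N^{-2}$ for small $T_0$. So no window has more than $\kappa(\mathcal M+r_0)$ departures. By Chebyshev's inequality, the first window attaining $\mathcal M$ has at least $\mathcal M/2-r_0$ arrivals.

\smallskip\noindent{\it 3.~Comparison.} Over each window, the increments of $M_1^{(N)}$ and $\Gamma_1^{(N)}$ differ by at most $2\err$. The window with the smallest increment of $\Gamma^+$, and the window attaining $\mathcal M$, give respectively
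\[
2\err\ge c_2r_0-2\kappa(\mathcal M+r_0),\qquad2\err\ge\tfrac12\mathcal M-(1+C_2)r_0-2\kappa(\mathcal M+r_0).
\]
Add $\varepsilon:=\min\{1,c_2/(2+2C_2)\}$ times the second inequality to the first, and take $\kappa:=\min\{c_2,\varepsilon\}/16$. This yields $\err\ge\kappa(r_0+\mathcal M)$. Finally, a slot in $[0,T_0/2]$ is covered by two windows, so that $\mathcal M\ge b\Lambda_j/2$ for each such slot $j$.
\end{proof}

The order in Thm.~\ref{main}(a) is therefore exact, for every admissible $F$ and $\Lambda$. The exponent in part (b) cannot be lowered either. If $\PR(\Lambda>x)=x^{-p}(\log x)^{-2}$ for large $x$, then $\E\Lambda^p<\infty$, while the second term in Thm.~\ref{lower} is of order $N^{1-\alpha+\alpha/p}(\log N)^{-2/p}$. For $\alpha\le1$ the moment condition in part (a) is also necessary.

\begin{corollary}
Let $\alpha\le1$. Couplings for which $\err/(N^{1-\alpha}\log N)$ is bounded in probability exist if and only if $\E\e^{\theta\Lambda}<\infty$ for some $\theta>0$.
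\end{corollary}
\begin{proof}
Sufficiency is Thm.~\ref{main}(a). Conversely, for such couplings Thm.~\ref{lower} gives a constant $C$ with $\PR(\max_{j<cN^\alpha}\Lambda_j\le C\log N)\ge\frac12$ for all large $N$. Hence $\PR(\Lambda>C\log N)=O(N^{-\alpha})$, so the tail of $\Lambda$ decays exponentially.
\end{proof}

\section{Discussion and future research}

For the system of \cite{HLM}, with arbitrary service-time distributions, we have identified the best possible order of a pathwise Gaussian approximation in all three regimes. The environment enters (\ref{transfer}) only through the error $R^*$ made in approximating its cumulative rate, and through the scale $b$. Thus the queueing mechanism adds no more than a logarithmic term to the error that is already present in the input.

Two questions remain open. First, our constants depend on $T$ and $F$ through Lemma~\ref{nondeg}, and we have not determined the optimal error for horizons that grow with $N$. Second, for $d\ge2$ we need a condition such as (\ref{dom}) on the dependence between the service times of one job. It is used only in Lemma~\ref{nondeg}, and our upper bounds hold whenever the conclusion of that lemma does. We do not know whether the logarithmic rate persists under arbitrary dependence. It would be of independent interest to decide whether Thm.~\ref{poisson} holds without the lower bound in (\ref{L}).

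\end{document}
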